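# Hyperbolic pants for unequal masses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Modulo symmetries, the bounded zero angular momentum motions of the planar three-body problem with $1/r^2$ potential are the geodesics of a complete metric on a pair of pants. Montgomery proved that for equal masses this metric is negatively curved away from two points. For all other masses the curvature changes sign. We prove that, for all masses, the curvature along a geodesic is a total derivative minus a sum of squares. In particular its integral over every closed geodesic is negative. We then prove that periodic orbits are hyperbolic, and that collision-free syzygy sequences determine their orbits, in three ranges of masses: the lightest mass is at most a third of the next, the ratio of the largest mass to the smallest is large, or that ratio is near one. A compact set of intermediate mass ratios remains open.

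## 1. Introduction and Results

Take masses $m_1\ge m_2\ge m_3>0$ in the plane, with potential $-U$, where $U=\sum m_im_j/r_{ij}^2$, and with moment of inertia $I$. Let $P$ be the shape sphere with the three binary collisions removed. Montgomery [Mont, Prop. 1] showed that the bounded solutions with zero angular momentum correspond, modulo symmetries, to the geodesics of the Jacobi-Maupertuis metric $g=IU\,ds^2_{shape}$ on $P$. This metric is complete and has asymptotically cylindrical ends. His main theorem says that for equal masses its curvature $K$ is negative except at the two Lagrange points.

Our first result is the form of this negativity that holds for all masses. For $ijk$ a permutation of $123$, put
$$\pi_i=\frac{m_jm_k}{r_{jk}^2\,U},\qquad s_i=\frac{r_{jk}^2}{r_{12}^2},\qquad L=\log (IU),\qquad W=\sum_{i<j}\pi_i\pi_j\,\big(d\log (s_i/s_j)\big)^2 .$$

**Theorem 1.** *For all positive masses,*
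$$K\,g=\operatorname{Hess}L-2W .\tag{1.1}$$
*Consequently $K$ has negative integral over every closed geodesic, and $\limsup_{T\to\infty} T^{-1}\int_0^TK<0$ along every geodesic that stays in a compact set. Unless the three masses are equal, $K$ takes both signs.*

**Proof.** Section 4.

The *syzygy sequence* of a geodesic lists which body is in the middle at each collinear instant. The *signed* sequence also records which hemisphere is entered. Following [Mont], a bi-infinite sequence is *collision-free* if consecutive letters differ and every tail contains all three letters. Put
$$\mu=\frac{m_2}{m_1+m_2},\quad \nu=1-\mu,\quad \sigma=\mu\nu,\quad q=\frac{m_1m_2}{m_3(m_1+m_2)},\quad A=q+\frac{q^2-1}{\sigma}.$$

**Theorem 2.** *There is an absolute constant $C$ with the following property. Suppose that one of these conditions holds:*

- **(a)** *$A\ge6$. This is so whenever $q\ge3/2$, and in particular whenever $m_3\le m_2/3$.*
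- **(b)** *$m_1\ge Cm_3$.*
- **(c)** *$m_1\le(1+1/C)\,m_3$.*

*Then every compact invariant set of the geodesic flow is uniformly hyperbolic. Every signed collision-free sequence is realized by exactly one geodesic, up to time translation, and the lifts of this geodesic to the universal cover are minimizing. In particular, every free homotopy class whose reduced syzygy word uses all three letters contains exactly one closed geodesic, and that geodesic is hyperbolic.*

**Proof.** Sections 5 and 6.

## 2. Motivation and Earlier Work

**2.1. What was known.** For equal masses the coding in Theorem 2 is [Mont, Thm. 4]. Jackman [Jack] extended it to collision orbits, again for equal masses. Both arguments need $K\le0$. Montgomery [Mont, Thm. 6] showed that this fails for a Zariski-dense set of masses, and the last sentence of Theorem 1 is a small sharpening of that fact. Negativity also fails for four equal masses [JackMont].

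The closest work on unequal masses is Stavriianov's [Stav]. In our notation, he shows that if $A>0$, then $K>0$ on a whole neighborhood of the $12$ collision, and a closed geodesic winds around that end. He also proves the following fact, which we use in section 6.

**No stuttering** [Stav, Thm. B]. *For all masses, consecutive letters of the syzygy sequence of a noncollinear geodesic are distinct.*

Thus Theorem 2 applies to metrics with an entire positively curved end. Case (b) includes masses on both sides of the threshold $A=0$, and on it.

**2.2. A substitute for negative curvature.** Let $z=x+iy=re^{i\theta}$ be the position of body 3 after a similarity has moved body 1 to $-\mu$ and body 2 to $\nu$. Then $P=\mathbb C\setminus\{-\mu,\nu\}$, and the $12$ collision is at infinity. Call a geodesic *returning* if it is a compact arc with both ends in $\{r\le2\}$, or if it is complete and $r$ is bounded on it. A prime denotes the derivative with respect to arclength.

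**Proposition 1.** *In cases (a), (b) and (c) there are a locally Lipschitz one-form $\omega$ and a continuous function $\delta>0$ on $P$ such that, along every returning geodesic $\gamma$, the function $\psi=\omega(\gamma')$ satisfies*
$$\psi'+\psi^2+K\le-\delta^2\quad\text{almost everywhere}.\tag{2.1}$$

**Proof.** Section 5.

If imposed on all geodesics, (2.1) would be negativity of a weighted sectional curvature in the sense of Wylie [Wyl], who showed that this excludes conjugate points. We need it only on returning geodesics. We pass from (2.1) to hyperbolicity by the method of increasing quadratic forms [Lew], [Woj].

**Loose ends.** I expect Theorem 2 to hold for all masses, but I have not proved this. The masses not covered lie in a compact subset of the open mass simplex. The one-form used for case (b) makes sense for them too, but I can control its error terms only when $\sigma$ is small. The constant $C$ has not been computed.

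## 3. Set-Up

In the coordinate $z$ we have $s_1=|z-\nu|^2$, $s_2=|z+\mu|^2$ and $s_3=1$. Write $\rho=r^2$, $t=\log r$, $k=\nu-\mu$ and $Q=q+\sigma$. Then
$$k^2=1-4\sigma,\qquad qQ=1+\sigma A,\qquad q\ge\nu .$$
We use the functions
$$\begin{aligned}
&s=\mu s_1+\nu s_2=\rho+\sigma,\qquad d=s_1-s_2=k-2x,\\
&b=\nu s_1+\mu s_2=s+kd=|z-k|^2+\sigma,\qquad u=d/b,\qquad E=1-du,\\
&h=s_1s_2/b=\rho+\sigma E,\qquad J=q+s,\qquad H=1+qh .
\end{aligned}$$
Since $1/h=\mu/s_1+\nu/s_2$, we have $y^2\le h\le s$.

Up to constant factors, $I$ is $J$, $U$ is $Y:=q+1/h$, and the shape metric is $|dz|^2/J^2$. Dropping these factors,
$$g=\frac YJ\,|dz|^2=F\,(dt^2+d\theta^2),\qquad F=e^{2\varphi}=\frac{\rho H}{hJ},\qquad L=\log(YJ).$$
Below, $\nabla$ is the Euclidean gradient in the $z$-plane.

**Lemma 1.** *Let $c=2\sigma q\rho/(JH^2)$. Then*
$$-FK=cN_0,\qquad \varphi_t=\frac{\sigma\Phi}{hH},\qquad \varphi_\theta=-\frac{h_\theta}{2hH},$$
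*where*
$$N_0=J\Big(\frac1{qb^2}+u^2\Big)-\frac{J+Q+h}{J}\,E+\frac AJ\Big(\frac Qq-h^2\Big),\tag{3.1}$$
$$\Phi=\frac{Ah^2}J+\Big(1+\frac hJ\Big)E-ku+\frac12(1-2\sigma+kd)\,u^2 .\tag{3.2}$$
*Moreover $|yh_\theta/h|\le4\sigma|u|$, and $\sigma|\nabla E|^2=4\epsilon u^2$, where $\epsilon\le1$ everywhere and $\epsilon\le1-k^2$ where $d\ge0$.*

**Proof.** We have $(\log J)_{z\bar z}=Q/J^2$ and
$$(\log Y)_{z\bar z}=\frac{q(\mu s_1^{-2}+\nu s_2^{-2})+\sigma(s_1s_2)^{-2}}{Y^2}=\frac{q+\sigma(1+qd^2)/b^2}{H^2}.$$
Since $J=Q+h-\sigma E$,
$$qJ^2-QH^2=\sigma A(Q-qh^2)-\sigma qE(J+Q+h).$$
Substituting in $-FK=2\rho\,(\log (Y/J))_{z\bar z}$ gives (3.1).

Next, $\varphi_t=Q/J-h_t/(2hH)$, and $QH-J=\sigma(Ah+E)$. From $d_t=d-k$ and $b_t=2b-(1-2\sigma+kd)$ we get
$$E_t=2ku-(1-2\sigma+kd)u^2.$$
These identities give (3.2). The formula for $\varphi_\theta$ is immediate.

Finally, $\nabla E=4u+2u^2(z-k)$ as a complex number. Hence $yh_\theta/h=-2\sigma u\,(y^2/s_1+y^2/s_2)$, and $\sigma|\nabla E|^2=4\epsilon u^2$ with $\epsilon=1-\sigma du-(k+\sigma u)^2$. QED

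## 4. Curvature. Proof of Theorem 1

Let $\beta_i=-\partial_z\log s_i$. Brackets denote the average over $i$ with the weights $\pi_i$, which are $\mu/(s_1Y)$, $\nu/(s_2Y)$ and $q/Y$. Put $\tilde\beta_i=\beta_i-\langle\beta\rangle$. Differentiating each term of $Y$ gives
$$Y_z=Y\langle\beta\rangle,\qquad Y_{z\bar z}=Y\langle|\beta|^2\rangle,\qquad Y_{zz}=2Y\langle\beta^2\rangle .$$
In particular $(\log Y)_{z\bar z}=\langle|\tilde\beta|^2\rangle$.

The geodesic equation is $z''=-(\log(Y/J))_z\,z'^2$. Since $J_{zz}=0$,
$$L_{zz}-L_z\,(\log(Y/J))_z=\frac{Y_{zz}}Y-2\frac{Y_z^2}{Y^2}=2\langle\tilde\beta^2\rangle .$$
So along a geodesic
$$L''=2L_{z\bar z}|z'|^2+4\operatorname{Re}\big(\langle\tilde\beta^2\rangle z'^2\big).$$
On the other hand, $W(\gamma')$ is the variance of the three numbers $(\log s_i)'$. Therefore
$$W(\gamma')=2\langle|\tilde\beta|^2\rangle|z'|^2+2\operatorname{Re}\big(\langle\tilde\beta^2\rangle z'^2\big).$$
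It follows that $L''-2W(\gamma')=-2(\log(Y/J))_{z\bar z}|z'|^2=K$. This is (1.1).

The ratios $s_i/s_j$ determine the shape up to reflection. So $W(\gamma')$ has positive integral over every geodesic arc of length one, uniformly for arcs in a compact set. Integrating (1.1) now proves both claims about averages.

At a Lagrange point $(s,d)=(1,0)$, and $(s,d)$ are local coordinates. There (3.1) gives
$$N_0=0,\qquad \partial_dN_0=-2kJ/q,\qquad J\,\partial_sN_0=-2(A+q+2).$$
Both derivatives vanish only if $k=0$ and $4q^2+2q-2=0$. This means $k=0$ and $q=1/2$, that is, equal masses. Otherwise $K$ changes sign. QED

## 5. Proof of Proposition 1

### 5.1. Case (c)

Take $\omega=d\log f$ with $f=1+\varepsilon e^{-L}$. By (1.1),
$$e^Lf\,(\psi'+\psi^2+K)=Ke^L+\varepsilon\big(L'^2-2W(\gamma')\big).\tag{5.1}$$
The function $Ke^L=-2\sigma qJN_0/H^2$ extends to the whole sphere, continuously in the point and the masses. Its value at infinity is $2\sigma A/q$.

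For equal masses $A=-5/2$. So by Montgomery's theorem and symmetry, the extension is negative except at the Lagrange points. At those points $dL=0$ and $W$ is positive definite. Also $|dL|_g$ is bounded on $P$, locally uniformly in the masses, because $L$ has a logarithmic pole at each cylindrical end. Hence for a small $\varepsilon>0$ the right side of (5.1) is bounded above by a negative constant. This persists for nearby masses.

### 5.2. The one-form in cases (a) and (b)

In case (b) we may assume $A<6$. Then $q<3/2$, so $\sigma\le\mu=qm_3/m_1\le 3/(2C)$ is as small as we please. From $q\ge\nu$ we get $A\ge-(1+\sigma)/\nu$. Hence
$$-1-O(\sigma)\le A<6,\qquad q,\ k=1+O(\sigma).$$

In case (a), the relation $qQ=1+\sigma A$ with $\sigma\le1/4$ and $A\ge6$ gives
$$q\ge1+\sigma,\qquad Q\le0.29A .\tag{5.2}$$
The second inequality follows from $Q^2\le1+(A+Q)/4$.

Put $s_*=5$ in case (a), and $s_*=3+10/A$ in case (b) when $A>0$. When $A>0$, define on $\{s\le s_*\}$
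$$\Lambda=\max\Big(\frac12,\ \frac2{\log\big(S/(1+s)\big)}\Big),\qquad S=\frac32(1+s_*).$$
When $A\le0$, let $\Lambda=1/2$ on all of $P$. In either case $\Lambda<5$. Our one-form is
$$\omega=\omega_1\,dt+\omega_2\,d\theta,\qquad \omega_1=-\frac{q\Lambda\rho h}{JH},\qquad\omega_2=c\,\Omega,\qquad \Omega=\frac{4\vartheta xy}b .$$
Here $\vartheta=0$ in case (a), and $\vartheta=\max(0,1-\Lambda/3)$ in case (b). The form is locally Lipschitz, also at $z=0$. Its extension beyond $s_*$ is irrelevant, by the next lemma.

**Lemma 2.**

1. *If $A>0$, then returning geodesics lie in $\{s\le s_*\}$.*
2. *Where $\Lambda>3$, we have $(\Lambda-3)\Phi\ge-Ah^2/J$.*
3. *Let $(v,\tau)$ be the Euclidean unit tangent of a returning geodesic in the $(t,\theta)$-plane, and put $\xi=rv$. Where $r>2$,*
$$\xi^2\le\frac\sigma q\Big(A_-+\frac8\rho\Big),\qquad A_-=\max(0,-A).$$

**Proof.** For $r>1$, expand $1/h$ in Chebyshev polynomials $U_n$ of the second kind. The term $n=1$ vanishes, and we find
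$$F=q+\sigma\frac{\Theta-A}J,\qquad \Theta=\sum_{n\ge2}\big(\nu^{n-1}+(-1)^n\mu^{n-1}\big)U_n(\cos\theta)\,r^{-n}.$$
The series is majorized term by term by
$$\Theta_0=\sum_{n\ge2}(n+1)r^{-n}=\frac{3r-2}{r(r-1)^2}.$$
Therefore
$$F_t\ge\sigma\,\partial_t\frac{\Theta_0-A}J=\frac{2\sigma\rho}{J^2}(A-B),\qquad (r-1)^2B=6+\frac1r\Big(\frac{3Q}r+\frac{1+Q/\rho}{r-1}-2\Big).\tag{5.3}$$

Suppose $A>0$. We claim that
$$(s-3)B<(s_*-3)A\qquad\text{for } r\ge1.8 .\tag{5.4}$$
We have $(r-1)^2B\le5.6+1.15Q$ for $r\ge1.8$, and $(r-1)^2B\le5.5+0.875Q$ for $r\ge2$. Also
$$\frac{s-3}{(r-1)^2}\le\frac{3-\sigma}{2-\sigma}\le\frac{11}7 .$$
In case (a), (5.2) now gives $(s-3)B\le\frac{11}7\cdot1.27A<2A$. In case (b) we get $(s-3)B\le9.6+O(\sigma)<10$ for $r\ge2$. The same bound holds for $1.8\le r\le2$, where $(s-3)/(r-1)^2\le1+O(\sigma)$. This proves (5.4).

(1) Parametrize geodesics so that $\dot t^2+\dot\theta^2=F$. Then $\ddot t=F_t/2$, which is positive for $s\ge s_*$ by (5.3) and (5.4). A geodesic through a point with $s>s_*$ therefore goes monotonically to $r=\infty$ in one time direction. So it is not returning.

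(2) Write $s_*-s=0.23(1+s_*)\chi$. On $0\le\chi\le1$ the function $\Lambda$ is convex. It is less than 5 at $\chi=0$ and less than 3 at $\chi=1$. So $\Lambda>3$ forces $\chi<1$, hence $r\ge1.8$, and then $\Lambda-3\le2(1-\chi)$. Since $s_*\ge14/3$, we have $s_*-s\le0.8\chi(s_*-3)$. By (5.4),
$$(\Lambda-3)\Big(\frac BA-1\Big)\le\frac{1.6\,\chi(1-\chi)}{1-0.8\chi}<1 .$$
Lemma 1 gives $F_t=2\sigma\rho\Phi/(Jh^2)$, so (5.3) reads $\Phi\ge(A-B)h^2/J$. The claim follows.

(3) Follow the geodesic in the direction of increasing $t$ until $\dot t$ vanishes. If it never does, then $t$ is bounded and $\dot t\to0$ along a sequence of times. Integrating $d(\dot t^2)=F_t\,dt$ and using (5.3), we find at the starting point
$$Fv^2=\dot t^2\le\sigma(\Theta_0+A_-)/J .$$
Now use $F\ge q\rho/J$ and $\Theta_0\le8/\rho$. QED

Put $R=-F(\psi'+\psi^2+K)$ and $\partial_e=v\partial_t+\tau\partial_\theta$. The geodesic equation of a conformal metric gives
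$$R=-FK-\omega_1\varphi_t-\omega_2\varphi_\theta-vF\,\partial_e\frac{\omega_1}F-\tau F\,\partial_e\frac{\omega_2}F-(\omega_1v+\omega_2\tau)^2 .$$
Here $\omega_1/F=-q\Lambda h^2/H^2$ and $\omega_2/F=2\sigma qh\Omega/H^3$. By Lemma 1,
$$\begin{aligned}\frac Rc={}&N_\Lambda+\frac a\sigma\,\xi^2+\Lambda v\,\partial_eE\\
&-\tau\,\partial_e\Omega-\Omega\Big[\varphi_\theta+\Big(\frac3H-2\Big)\tau\,\partial_e\log h+2\omega_1v\tau\Big]-c\,\Omega^2\tau^2,\end{aligned}\tag{5.5}$$
where
$$N_\Lambda=N_0+\frac\Lambda2\Phi,\qquad a=2\Lambda+hH\frac{d\Lambda}{ds}-\frac{q\Lambda^2h^2}{2J}.$$
The function $c/F=2\sigma qh/H^3$ is continuous and positive on $P$. So it suffices to bound $R/c$ below by a positive constant along returning geodesics.

Where $\Lambda>1/2$, we have $d\Lambda/ds=\Lambda^2/(2+2s)$. Since $HJ\ge qh(1+s)$, it follows that $a\ge2\Lambda$ there. Where $\Lambda=1/2$, we have $a=1-qh^2/(8J)$. For any $a_1>0$, Lemma 1 gives
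$$\frac{a_1}\sigma\,\xi^2+\Lambda v\,\partial_eE\ge-\frac{\Lambda^2}{a_1}\,\epsilon u^2 .\tag{5.6}$$

We also record two special values of $N_\Lambda$. With $\eta=(J+2Q-h)/(2J)$,
$$N_2=\frac J{qb^2}+\frac{A-1/q}J-ku+\Big(J+\frac{Qb}J+\frac{1-2\sigma+kd}2\Big)u^2,\tag{5.7}$$
$$N_3=\frac J{qb^2}+\frac AJ\Big(\frac Qq+\frac{h^2}2\Big)+1-\eta-\frac32ku+n\,u^2,\qquad n=q+\frac34(1-2\sigma)+\eta b-\frac{kd}4 .\tag{5.8}$$

### 5.3. Case (a)

Here $\Omega=0$, $s\le5$, $S=9$ and $\Lambda>1/2$. By (5.5) and (5.6),
$$R/c\ge N_\Lambda-\tfrac12\Lambda\epsilon u^2 .$$

Since $kd\ge-\rho$ and $q\ge1+\sigma$, the coefficient of $u^2$ in (5.7) is at least $1+J/2$. Completing the square,
$$J(N_2-u^2)\ge A-1/q-1/2>0 .\tag{5.9}$$

In (5.8) we have $\eta\ge3q/(2J)\ge1/4$, and so $n\ge13/8+s/4$. Also $AQ/(qJ)+1-\eta\ge1/2$. Consider the expression $n(1-\epsilon)u^2-\frac32ku$. It is nonnegative for $d\le0$. For $d\ge0$ it is at least $\frac32(k^2u^2-ku)\ge-3/8$. Thus
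$$N_3\ge\frac18+\frac{Ah^2}{2J}+n\,\epsilon u^2.\tag{5.10}$$

*Suppose $2\le\Lambda\le3$.* Since $N_\Lambda$ is affine in $\Lambda$, the required bound follows from (5.9) and (5.10).

*Suppose $\Lambda>3$.* Then $s>3.5$, so $n\ge5/2>\Lambda/2$. By (5.10) and Lemma 2(2), $R/c\ge1/8$.

*Suppose $\Lambda<2$.* Put $\kappa=1-\Lambda/2$, so that $N_\Lambda=\kappa N_0+(1-\kappa)N_2$. By (3.1),
$$JN_0\ge A(Q/q-s^2)-2J-\sigma .$$
Combining this with (5.9),
$$J\big(N_\Lambda-\tfrac12\Lambda u^2\big)\ge A-\frac1q-\frac12-\kappa(q-1)-\kappa\Big(\frac12+2s+As^2\Big).$$
The inequality $\log w\le w/e$ gives $\kappa\le0.7-0.3s$. Hence $\kappa s^2\le0.6$ and $\kappa(\frac12+2s+6s^2)\le4.3$. So the right side is at least
$$1.2+0.4(A-6)-1/q-0.7(q-1).$$
This exceeds $0.18$ for $1\le q\le3/2$. It also does so for $q\ge3/2$, because then $A-6\ge13(q-3/2)$. Case (a) is proved.

### 5.4. Case (b)

Near the threshold $A=0$, the curvature changes sign around the circles $r=\text{const}$. The term $\omega_2\,d\theta$ serves to average out this oscillation. Its main contribution to (5.5) is $4\vartheta\Gamma\tau^2$, where
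$$\Gamma=-\partial_\theta\frac{xy}b=\frac{(s+k^2)\,y^2}{b^2}-\frac{x^2}b .$$
We first examine the limit $\sigma\to0$, treating $A$ as an independent parameter.

**Lemma 3.** *Put $\sigma=A=0$ and $q=k=1$ in the formulas for $N_0$, $N_3$ and $\Gamma$. Then $N_0+4\Gamma\ge1.85$ and $N_3\ge1/2$.*

**Proof.** Let $w=2x$. Now $h=s=\rho$, $J=1+s$, $d=1-w$, $b=J-w$ and $w^2\le4s$. The identity $1+d^2+4y^2=2(b+s)$ gives
$$N_0+4\Gamma=2+\frac{w^2}b+\frac{2sw}{b^2}.$$
This is at least 2 if $w\ge0$. If $w<0$, then $b>1+s$, and the expression is at least $2-s^2/b^3\ge2-4/27>1.85$.

If $w\ge1$, then $d\le0$ and $b\le s$. So (5.8) gives $N_3\ge1/J+1-3/(2J)\ge1/2$. For $w\le1$, expand (5.8) as
$$b^2\Big(N_3-\frac12\Big)=\frac{(s-1)^2}2+1+\Big(\frac s2-\frac34\Big)w+\frac32w^2+\frac{w^3}4-\frac{3w}{2J}(1-w+w^2).$$
For $0\le w\le1$ this is at least $1-\frac94w+\frac32w^2>0$. For $w\le0$, drop the last term, use $w^3/4\ge sw$, and minimize over $w$. The result is $\frac12(s-1)^2+1-\frac38(s-\frac12)^2$, which is positive. QED

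**The error terms.** Put $X=1+1/b$, so that $x/b$ and $u$ are $O(X)$. We have
$$|y\nabla\log b|\le2,\qquad |y\nabla\log h|\le2,$$
and $\omega_1$ and $\vartheta_t$ are bounded. So the terms in the second line of (5.5) that contain a factor $v$ are $O(|\xi|X)$.

By Lemma 1 and $y^2\le h$, the other terms in that line are $O(\sigma X^2)$, apart from $4\vartheta\Gamma\tau^2$. Finally,
$$\Gamma v^2\le|\xi|\,\frac{(s+k^2)y^2}{rb^2}=O(|\xi|X).$$
To see the last bound, use $y^2\le b$ and $r\asymp1$ when $b\le1/4$, and $b\asymp1+\rho$ otherwise. With $M=N_\Lambda+4\vartheta\Gamma$, we conclude that
$$\frac Rc\ge M+\frac a\sigma\,\xi^2+\Lambda v\,\partial_eE-O(|\xi|X)-O(\sigma X^2),\tag{5.11}$$
with absolute implied constants.

**Near the $23$ collision.** As $b\to0$ we have $\sigma\to0$, $z\to1$ and $d\to-1$. By (3.1) and (3.2), $b^2M\to4$ uniformly in the parameters. For small $b$ we also have $\Lambda\le3$, $a\ge1/2$ and $\Lambda^2/a\le3/2$.

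Use half of the term $a\xi^2/\sigma$ in (5.6), at a cost of at most $3u^2$. Use the other half to absorb $O(|\xi|X)$, at a cost of $O(\sigma X^2)$. Then $b^2R/c\ge1-o(1)$. So there is an absolute $b_0>0$ such that $R/c\ge1$ on $\{b\le b_0\}$.

**Elsewhere.** On $\{b\ge b_0\}$ both $X$ and $\nabla E$ are bounded. We have $a\ge1/2$, except possibly on the set $Z=\{\Lambda=1/2,\ r>2\}$. On $Z$, Lemma 2(3) and $h^2\le J\rho$ give
$$\frac a\sigma\,\xi^2\ge\frac{\xi^2}\sigma-T,\qquad T=1+\frac{A_-h^2}{8J}.$$
Set $T=0$ off $Z$. Completing the square in (5.11) yields
$$R/c\ge M-T-O(\sigma).$$

On $\{b\ge b_0\}$, putting $\sigma=0$ and $q=k=1$ with $z$, $A$ and $\Lambda$ fixed changes $M$ and $T$ by $O(\sigma)$. This is uniform in $z$, because $h=\rho+O(\sigma)$ and $J=1+\rho+O(\sigma)$.

If $\Lambda>3$, Lemmas 2(2) and 3 give $M\ge N_3-Ah^2/(2J)\ge1/2-O(\sigma)$, as required. If $\Lambda\le3$, then $M=\vartheta(N_0+4\Gamma)+\frac\Lambda3N_3$. With $\kappa=1-\Lambda/2$, Lemma 3 gives
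$$\frac Rc\ge1.85-0.45\Lambda-D-T-O(\sigma),\qquad D=A\,\frac{\kappa s^2-1}{1+s}.\tag{5.12}$$

Suppose $A\le0$. Then $\Lambda=1/2$, and $D+T\le1+O(\sigma)$ both on and off $Z$. So $R/c\ge0.6-O(\sigma)$.

Suppose $A>0$. For $\Lambda\ge2$ we have $D\le0$. For $\Lambda<2$, use $1+s\le Se^{-2/\Lambda}$ and $AS=15+6A$ to get
$$D\le\kappa A(s-1)\le15\kappa e^{-2/\Lambda}+\kappa A\,(6e^{-2/\Lambda}-2).$$
The last term is negative for $\Lambda\le1.8$. The first term increases up to $\Lambda=\sqrt5-1$ and then decreases. This gives the following bounds.

| range of $\Lambda$ | $D+T$ is at most | $1.85-0.45\Lambda$ is at least |
|---|---|---|
| $\Lambda=1/2$ | $1.21$ | $1.62$ |
| $1/2<\Lambda\le1.55$ | $1.14$ | $1.15$ |
| $1.55\le\Lambda\le1.8$ | $0.93$ | $1.04$ |
| $1.8\le\Lambda\le2$ | $0.68$ | $0.95$ |
| $2\le\Lambda\le3$ | $0$ | $0.5$ |

By (5.12), $R/c\ge0.01-O(\sigma)$ in every case. This is bounded below by a positive constant once $C$ is large. Proposition 1 is proved. QED

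## 6. Dynamical Consequences. Proof of Theorem 2

**6.1. Hyperbolicity.** Let $j\not\equiv0$ solve the Jacobi equation $j''+Kj=0$ along a returning geodesic. Put $\mathcal Q=j(j'-\psi j)$. By (2.1),
$$\mathcal Q'\ge(j'-\psi j)^2+\delta^2j^2\ge2\delta\,|\mathcal Q| .\tag{6.1}$$
So $\mathcal Q$ is strictly increasing, and $j$ vanishes at most once. Thus returning geodesics have no conjugate points.

Every geodesic in a compact invariant set is returning, and $\delta$ is bounded below on that set. By (6.1), the linearized flow maps the cone $\{\mathcal Q\ge0\}$ strictly into itself and expands it exponentially. The same holds for $\{\mathcal Q\le0\}$ in backward time. The standard cone criterion gives uniform hyperbolicity.

Next take two points of the universal cover $\tilde P$ lying over $\{r\le2\}$. Every geodesic joining them is nondegenerate and has index zero. By the fundamental theorem of Morse theory [Mil, Thm. 17.3], the space of paths joining them is homotopy equivalent to a discrete set with one point for each such geodesic. That space is connected. So there is exactly one such geodesic. It is minimizing, and it depends smoothly on its endpoints.

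**6.2. Existence.** This step is Morse's limiting argument [Morse], as used in [Mont].

The lifts of the three collinear arcs, which we call *sides*, cut $\tilde P$ into triangles whose dual graph is a tree. A signed collision-free sequence determines a bi-infinite chain of sides, up to deck transformations. Since geodesics do not stutter, a noncollinear geodesic crosses each side at most once.

Let $P_0$ be the compact set obtained from $\{r\le2\}$ by deleting small open discs about $-\mu$ and $\nu$. Each component of $P\setminus P_0$ meets only two of the collinear arcs. So a path meeting all three arcs meets $P_0$. No sufficiently small ball about a point of $P_0$ meets all three arcs. Hence there is $\delta_0>0$ such that
$$\int\delta\ge\delta_0\quad\text{along every path that meets all three arcs}.\tag{6.2}$$

Number by $i\in\mathbb Z$ the occurrences of three distinct consecutive letters in the sequence. For each one, take the two closed triangles adjacent to the middle side, and let $P_i'$ be the part of their union lying over $P_0$. The sets $P_i'$ are compact, and they leave every compact set as $|i|\to\infty$. Any two points of $P_i'$ can be joined within $P_i'$ by a path of length at most a fixed $\ell$. A geodesic that crosses the three sides in succession meets $P_i'$.

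Join $P_{-n}'$ to $P_n'$ by a minimizing arc. For each fixed $i$ and all large $n$, this arc meets $P_i'$. A subsequence therefore converges to a complete geodesic that meets every $P_i'$. This geodesic crosses all the sides of the chain and no others, so it realizes the sequence.

**6.3. Uniqueness.** A geodesic following the chain meets every $P_i'$. So it is a union of returning arcs, and it is minimizing by 6.1.

Suppose that $\gamma_0$ and $\gamma_1$ are two such geodesics with different images. Choose a small disc $O$ that misses $\gamma_1$ and is cut into two halves by $\gamma_0$. For large $n$, join $\gamma_0$ to $\gamma_1$ by paths $\alpha_\pm:[0,1]\to P_{\pm n}'$ of speed at most $\ell$. Let $c_\lambda$ be the geodesic from $\alpha_-(\lambda)$ to $\alpha_+(\lambda)$. Then $c_0$ and $c_1$ are arcs of $\gamma_0$ and $\gamma_1$.

Let $j$ be the normal component of $\partial_\lambda c_\lambda$. At both ends $|j|\le\ell$. Let $p$ be the larger of the two end values of $|j'|$. In what follows, the implied constants do not depend on $n$ or $\lambda$.

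At both ends $|\mathcal Q|=O(1+p)$. Integrating (6.1) over the first or last unit of length shows that $\mathcal Q$ increases by at least a fixed multiple of $p^2$. So $p=O(1)$, and $\mathcal Q$ is bounded at both ends.

By (6.2), the integral of $\delta$ along $c_\lambda$ from $O$ to either end tends to infinity with $n$, uniformly in $\lambda$. Apply $\mathcal Q'\ge2\delta|\mathcal Q|$ forward where $\mathcal Q>0$, and backward where $\mathcal Q<0$. We find that $|\mathcal Q|\le\varepsilon_n$ whenever $c_\lambda$ is in $O$, where $\varepsilon_n\to0$. By (6.1) again,
$$\int_{c_\lambda\cap O}\delta^2j^2\le2\varepsilon_n .$$

Each $c_\lambda$ is minimizing, so its length inside $O$ is at most the diameter of $O$. By Cauchy-Schwarz, the area of the part of $O$ swept out by the family is at most
$$\int_0^1\!\!\int_{c_\lambda\cap O}|j|\;d\lambda=O(\sqrt{\varepsilon_n}).$$

On the other hand, the boundary of the family is a closed curve in the plane $\tilde P$. Its winding numbers about the two halves of $O$ differ by one. So the family covers one of the halves entirely. For large $n$ this is a contradiction.

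Finally, the chain of a periodic sequence is invariant under a deck transformation. By uniqueness so is its geodesic, which therefore projects to a closed geodesic. Conversely, a closed geodesic does not stutter, so its signed sequence is the reduced word of its free homotopy class. This proves the last assertion of Theorem 2. QED
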